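# Optimal dispersive estimates for hyperbolic equations with coefficients of bounded variation in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuyama and Ruzhansky proved $L^p$–$L^q$ decay for strictly hyperbolic equations whose time-dependent coefficients have derivatives in a weighted $L^1$ space. We weaken their hypothesis to a sharp tail condition on the variation, and lower their Sobolev index to $n(1/p-1/q)$. This index is optimal for every limiting operator. In the convex case we also determine the exact decay rate. Under a pointwise bound on the first derivative of the coefficients, we recover the constant-coefficient estimate in the non-convex case and for $n\le3$. For degenerate convex characteristics and $n\ge4$ this is impossible, and we find the sharp $L^1$–$L^\infty$ loss.

## 1. Introduction

### 1.1. Setting

Let $n,m\ge2$ and $d=n-1$. For $t\ge0$ and $x\in\mathbb R^n$ consider
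$$L(t,D_t,D_x)u=D_t^mu+\sum_{|\nu|+j=m,\ j<m}a_{\nu,j}(t)D_x^\nu D_t^ju=0,\qquad D_t^ku(0)=f_k .$$
Negative times are treated by reflection. We always assume:

- $a=(a_{\nu,j})$ is locally absolutely continuous and $a'\in L^1(0,\infty)$.
- The roots $\varphi_1(t,\xi)<\dots<\varphi_m(t,\xi)$ of $L(t,\cdot,\xi)$ are real and separated by at least $c|\xi|$, uniformly in $t$.

Let $a^+$, $L^+$ and $\varphi_j^+$ be the limits as $t\to\infty$. Put
$$V(t)=\int_t^\infty|a'(s)|\,ds,\qquad A(t)=\int_0^t|a(s)-a^+|\,ds\le\int_0^tV(s)\,ds .$$

Throughout, $1\le p<2$, $1/p+1/q=1$ and $\theta=1/p-1/q$. Let $U=(|D|^{-l}D_t^lu)_{l=0}^{m-1}$, and define
$$\mathcal N(t,R)=\sup\frac{\|U(t)\|_q}{\|U(0)\|_p},$$
the supremum being over Schwartz data with spectrum in $R/2\le|\xi|\le2R$. For $p>1$, bounds for $\mathcal N$ give Sobolev estimates through the embeddings $L^p\subset\dot B^0_{p,2}$ and $\dot B^0_{q,2}\subset L^q$.

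For $\omega\in S^{n-1}$ and $y\in\omega^\perp$ put
$$g_{j,\omega}(y)=\varphi_j^+(\omega+y)-\nabla\varphi_j^+(\omega)\cdot(\omega+y).$$
For a unit vector $v\in\omega^\perp$, let $\gamma(j,\omega,v)\ge2$ be the order of vanishing of $s\mapsto g_{j,\omega}(sv)$ at $0$. Set
$$\gamma=\sup_{j,\omega}\sup_v\gamma(j,\omega,v),\qquad \gamma_0=\sup_{j,\omega}\inf_v\gamma(j,\omega,v).$$
We call $L^+$ *convex* if $\gamma<\infty$ and each $\varphi_j^+$ is convex or concave.

These notions do not change when a linear form is added to the roots. Suppose the roots do not vanish, which is the normalisation in [MR, §4]. Then $\gamma(j,\omega,v)$ is the order of contact of $\{|\varphi_j^+|=1\}$ with a tangent line, and convexity of $|\varphi_j^+|$ is convexity of this surface. So $\gamma$ and $\gamma_0$ are the Sugimoto indices used in [MR].

We also use the cap volumes
$$\mu_{j,\omega}(\delta)=\big|\{y\in\omega^\perp:|y|\le1,\ |g_{j,\omega}(y)|\le\delta\}\big|,\qquad \mu=\sup_{j,\omega}\mu_{j,\omega}.$$
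For small $\delta$ one always has $\mu_{j,\omega}(\delta)\gtrsim\delta^{d/2}$. If $L^+$ is convex, then $\mu(\delta)\lesssim\delta^{d/\gamma}$; see (9).

### 1.2. Known results

Let $\kappa=d/\gamma$ in the convex case and $\kappa=1/\gamma_0$ otherwise. For constant coefficients, Sugimoto [S1, S2] proved
$$\mathcal N(t,R)\lesssim t^{-\theta\kappa}R^{(n-\kappa)\theta}.\tag{1}$$
Improving on Matsuyama's result for the wave equation [M], Matsuyama and Ruzhansky [MR, Theorem 1.1] obtained
$$\mathcal N(t,R)\lesssim(1+t)^{-\theta\kappa}\big(1+R^{(n-\kappa+[\kappa]+1)\theta}\big)\quad\text{if}\quad(1+t)^{[\kappa]+1}a'\in L^1 .\tag{2}$$
To my knowledge, (2) is still the best general estimate that uses only one derivative of the coefficients.

Ruzhansky and Wirth [RW] avoid the additional loss of regularity in (2); see also [RS, DLT]. They assume symbol estimates on higher time derivatives and geometric conditions on the time-dependent surfaces. They do not need $a'\in L^1$, so their results and ours do not contain each other. Frey and Mesfun [FM] recently proved space-time Strichartz estimates for second order equations with structured Lipschitz coefficients of small variation in time.

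### 1.3. New results

We consider exponents $\kappa>0$ of three kinds:

- **(a)** $\kappa\le1/\gamma_0$.
- **(b)** $n=3$, and $\mu_{j,\omega}(\delta)=O(\delta^\kappa)$ for each $j$ and $\omega$. No convexity is assumed.
- **(c)** $L^+$ is convex and $\mu(\delta)=O(\delta^\kappa)$. The value $\kappa=d/\gamma$ is always allowed.

**Theorem 1.** *Assume (a), (b) or (c), and*
$$V(t)=O(t^{-\theta\kappa}).\tag{T}$$
*In case (c) assume also*
$$A(t)=O(t^{2/\gamma}).\tag{D}$$
*Then for all $t\ge0$ and $R>0$,*
$$\mathcal N(t,R)\le C(1+t)^{-\theta\kappa}\big(R^{n\theta}+R^{(n-\kappa)\theta}\big).\tag{3}$$
*Hence, for $1<p<2$, $0\le l<m$ and every multi-index $\alpha$,*
$$\|D_t^lD_x^\alpha u(t)\|_{q}\le C(1+t)^{-\theta\kappa}\sum_{k=0}^{m-1}\Big(\|f_k\|_{\dot L^p_{n\theta+l+|\alpha|-k}}+\|f_k\|_{\dot L^p_{(n-\kappa)\theta+l+|\alpha|-k}}\Big).$$

Here $\dot L^p_s$ is the homogeneous Sobolev space. Condition (D) is automatic if $\gamma=2$, and follows from (T) if $\theta\kappa\ge1-2/\gamma$. It is not needed for $n\le3$, where (a) or (b) applies.

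The hypothesis of (2) implies (T) and makes $A$ bounded. Both exponents of $R$ in (3) lie strictly between those in (2). So Theorem 1 strictly improves both parts of [MR, Theorem 1.1].

The rate can also be larger. Section 6 gives convex operators with $\kappa=(n-2)/2+1/\gamma$ in place of $(n-1)/\gamma$.

A pointwise bound on $a'$ saves further derivatives.

**Theorem 2.** *The following hold for all $t\ge t_0$ and $R>0$. One may take $t_0=1$ if $\sup|a-a^+|$ is small in terms of $L^+$.*

1. *Assume (a) or (b), and $|a'(t)|\le C(1+t)^{-1}$. Then (1) holds. Condition (T) is not needed.*
2. *Let $n\ge4$ and let $L^+$ be convex. Assume (D) and $|a'(t)|\le C(1+t)^{-1-(n-3)/\gamma}$. Then*
$$\mathcal N(t,R)\lesssim t^{-\theta d/\gamma}\big(R^{(n-2/\gamma)\theta}+R^{(n-d/\gamma)\theta}\big).$$

For example, for the wave equation in $\mathbb R^3$ the decay $t^{-\theta}$ is obtained as follows.

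| | Hypothesis besides $a'\in L^1$ | Derivatives |
|---|---|---|
| [MR] | $t^2a'\in L^1$ | $4\theta$ |
| Theorem 1 | $V(t)=O(t^{-\theta})$ | $3\theta$ |
| Theorem 2 | $a'(t)=O((1+t)^{-1})$ | $2\theta$ |

**Theorem 3 (sharpness).**

1. *(Rate.) For every equation with convex $L^+$ satisfying (D), $\mathcal N(t,1)\gtrsim\mu(1/t)^\theta$ for large $t$. So the cap condition in (c) is necessary for (3).*
2. *(Sobolev indices.) Let $L^+$ be any strictly hyperbolic operator with no identically vanishing root. There are smooth coefficients with limit $L^+$ and $e^ta'\in L^1$, and sequences $t_i,R_i\to\infty$, such that*
$$\mathcal N(t_i,R_i)\ge R_i^{n\theta}/\log R_i.$$
*Also, every equation satisfies $\mathcal N(t,c/t)\gtrsim t^{-n\theta}$ for a small $c>0$. So in (3), $n\theta$ cannot be lowered and $(n-\kappa)\theta$ cannot be raised.*
3. *(Condition (T).) Let $L^+$ be as in part 2, with $\varphi_1^++\varphi_m^+$ linear. This holds if $m=2$ or if $L^+$ is even in $D_t$. Let $\varrho(t)$ decrease to $0$, with $\varrho(t)\gtrsim(1+t)^{-N}$ for some $N$. There are smooth coefficients with limit $L^+$, $V\le\varrho$ and $A$ bounded, such that*
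$$\limsup_{t\to\infty}\mathcal N(t,1)/\varrho(t)>0 .$$
4. *(Condition (D).) Let $\gamma$ be even, $\gamma/2<\theta d<\gamma-2$ and $\varepsilon>0$. There is a smooth equation with convex limit of index $\gamma$, satisfying (T) with $\kappa=d/\gamma$ and $A(t)=O(t^{2/\gamma+\varepsilon})$, for which $t^{\theta\kappa}\mathcal N(t,1)\to\infty$.*
5. *(Theorem 2, part 2.) Let $n\ge4$ and let $\gamma\ge4$ be even. There is a convex $L^+$ of index $\gamma$ with the following property. For each $t\ge1$ there are arbitrarily small perturbations $a-a^+\in C_c^\infty(0,1)$ such that $\mathcal N(t,R)\gtrsim R^{n\theta-2/\gamma}$ as $R\to\infty$. So at $p=1$ the exponent $n-2/\gamma$ is optimal and (1) fails.*

I do not claim that (D) is necessary outside the range in part 4, or that the exponent $(n-2/\gamma)\theta$ is optimal for $p>1$.

**Method.** We expand the propagator in a series of Dyson–Bremmer type [Br]. A similar series appears in [MR], where its sum is treated as an amplitude and differentiated in $\xi$. That step costs both moments and derivatives. We instead keep the full phase of each term, and interpolate before summing. This requires oscillatory integral bounds for perturbed phases, which need not be convex.

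## 2. Expansion over paths

The closure of the range of $a$ is a compact set of strictly hyperbolic coefficient vectors, and simple roots depend analytically on $(a,\xi)$. Hence there is a complex neighbourhood $\Omega$ of $S^{n-1}$ such that, with $\|\psi\|=\sup_\Omega|\psi|$,
$$\|\varphi_j(t)\|\le C,\qquad\|\varphi_j(t)-\varphi_j^+\|\le C|a(t)-a^+|,\qquad\|\partial_t\varphi_j(t)\|\le C|a'(t)|.\tag{4}$$
A *perturbation* is a real function $\psi$, homogeneous of degree one, with a bounded holomorphic extension to $\Omega$. By Cauchy's estimates, $\|\psi\|$ controls each derivative of $\psi$ on compact subsets of $\mathbb R^n\setminus0$.

Fix $K=n+1$. Let $\|b\|_K$ be the $C^K$ norm on the annulus $1/3\le|\xi|\le3$. Let $\chi$ be a radial cutoff supported in this annulus and equal to $1$ on $1/2\le|\xi|\le2$.

Let $W=((\varphi_j/|\xi|)^l)_{l,j}$ be the Vandermonde matrix, and write $\hat U=Ww$. The equation becomes
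$$\partial_tw=(i\Lambda+B)w,\qquad\Lambda=\operatorname{diag}(\varphi_j),\qquad B=-W^{-1}\partial_tW .$$
In terms of the Lagrange polynomials $\ell_j(\tau)=\prod_{r\ne j}\frac{\tau-\varphi_r}{\varphi_j-\varphi_r}$,
$$B_{jk}=-\ell_j'(\varphi_k)\,\partial_t\varphi_k.\tag{5}$$
The matrices $W^{\pm1}$ and $B$ are homogeneous of degree zero. On the annulus, each $\xi$-derivative of $W^{\pm1}$ is $O(1)$, and each $\xi$-derivative of $B$ is $O(|a'(t)|)$.

A *path* $\pi$ consists of times $0=s_0<s_1<\dots<s_k<s_{k+1}=t$ and indices $j_0,\dots,j_k$ with $j_i\ne j_{i-1}$. Put $j(s)=j_i$ on $(s_i,s_{i+1})$, and
$$\Phi_\pi=\int_0^t\varphi_{j(s)}(s,\xi)\,ds,$$
$$b_\pi=\exp\Big(\int_0^tB_{j(s)j(s)}(s)\,ds\Big)\prod_{i=1}^kB_{j_ij_{i-1}}(s_i)\;W(t)e_{j_k}e_{j_0}^{T}W(0)^{-1}.$$
Iterating Duhamel's formula with respect to the off-diagonal part of $B$ gives $\hat U(t)=E(t,\xi)\hat U(0)$, where
$$E(t,\xi)=\int e^{i\Phi_\pi(\xi)}b_\pi(\xi)\,d\pi .\tag{6}$$
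Here $\int d\pi$ means summation over $k\ge0$ and the indices, and integration over $s_1,\dots,s_k$.

We have $\|b_\pi\|_K\le C^{k+1}\prod_{i=1}^k|a'(s_i)|$. Integration over $s_1<\dots<s_{k-1}$ contributes at most $V(0)^{k-1}/(k-1)!$. So for every $f\ge0$,
$$\int\|b_\pi\|_K\,f(s_k)\,d\pi\lesssim f(0)+\int_0^tf(s)|a'(s)|\,ds.\tag{7}$$
In particular, (6) converges absolutely and $E$ is bounded.

After time $s_k$ the path stays on one root. Therefore (4) gives
$$\Phi_\pi=t(\varphi_{j_k}^++\psi_\pi),\qquad\|\psi_\pi\|\le C\,\frac{s_k+A(t)}t.\tag{8}$$

For the lower bounds we also write
$$w(t)=e^{i\Theta(t)}Q(t)w(0),\qquad\Theta(t)=\int_0^t\Lambda\,ds.$$
Then $\partial_tQ=e^{-i\Theta}Be^{i\Theta}Q$ and $Q(0)=I$.

**Lemma 4.** *If $a$ is smooth and $t$ is fixed, then $Q(t,\xi)=\exp\big(\int_0^t\operatorname{diag}B\,ds\big)+O(|\xi|^{-1})$ as $|\xi|\to\infty$.*

*Proof.* The main term comes from $k=0$. For $k\ge1$, the derivative $\partial_{s_k}\Phi_\pi=(\varphi_{j_{k-1}}-\varphi_{j_k})(s_k,\xi)$ has modulus at least $c|\xi|$. One integration by parts in $s_k$ bounds the terms of order $k$ by $C_t^k|\xi|^{-1}/(k-1)!$. ∎

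## 3. Oscillatory integrals with perturbed phase

The first lemma is a form of an observation of Bruna, Nagel and Wainger [BNW].

**Lemma 5.** *Let $G$ range over a bounded subset of $C^\infty[0,1]$. Suppose $G$ is convex, $G(0)=G'(0)=0$, and $\sum_{k=2}^\gamma|G^{(k)}(0)|\ge c>0$. Then, uniformly for small $\rho>0$,*
$$\rho^\gamma\lesssim G(\rho)\le\rho G'(\rho),\qquad\rho^k|G^{(k)}(\rho)|\le C_kG(\rho).$$

*Proof.* Let $S(\rho)=\sum_{k=2}^\gamma|G^{(k)}(0)|\rho^k\ge c\rho^\gamma$. Let $T$ be the Taylor polynomial of $G$ of degree $\gamma$. Equivalence of norms on polynomials gives $\max_{[0,\rho]}|T|\approx S(\rho)$. The Taylor remainder is $O(\rho^{\gamma+1})=O(\rho S(\rho))$. Since $G$ is nonnegative and increasing, $G(\rho)\approx S(\rho)$ for small $\rho$.

Taylor's formula also gives $\rho^k|G^{(k)}(\rho)|\lesssim S(\rho)$. The inequality $G\le\rho G'$ follows from convexity. ∎

For convex $L^+$, Lemma 5, compactness and convexity give
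$$|g_{j,\omega}(y)|\gtrsim|y|^\gamma\quad(|y|\le1),\qquad\text{and hence}\qquad\mu(\delta)\lesssim\delta^{d/\gamma}.\tag{9}$$

We use Karpushkin's theorem ([K]; see also [IM, Remark 1.2(c)]). Let $g\not\equiv0$ be real analytic near $0\in\mathbb R^2$, with $g(0)=0$ and $\nabla g(0)=0$. Its height $\mathsf h$ is the largest Newton distance over all local coordinate systems. Put $\nu=1$ if $\mathsf h\ge2$ and $(\mathsf h,\mathsf h)$ is a vertex of the Newton polygon in some system attaining $\mathsf h$. Otherwise put $\nu=0$.

The theorem states that for each small complex neighbourhood $\Omega'$ of $0$ there are $\epsilon,r,C>0$ such that
$$\Big|\int e^{i\lambda(g+\psi)}b\,dy\Big|\le C\lambda^{-1/\mathsf h}\log^\nu(2+\lambda)\,\|b\|_{C^3}$$
for $\lambda\ge1$, $b\in C_c^\infty(\{|y|<r\})$, and real analytic $\psi$ extending holomorphically with $\sup_{\Omega'}|\psi|\le\epsilon$.

**Lemma 6.** *Suppose in addition that $|\{|g|\le\delta\}|=O(\delta^\kappa)$ near $0$. Then, after decreasing $\epsilon$ and $r$,*
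$$\Big|\int e^{i\lambda(g+\psi+x\cdot y)}b\,dy\Big|\lesssim\lambda^{-\kappa}\|b\|_{C^3}\qquad\text{uniformly in }x\in\mathbb R^2.$$

*Proof.* Work in coordinates attaining $\mathsf h$. For each supporting line $k_1t_1+k_2t_2=1$ of the Newton polygon through $(\mathsf h,\mathsf h)$, we have $|g|\le\delta$ on the box $|y_i|\le c\delta^{k_i}$. This box has area $\approx\delta^{1/\mathsf h}$. At a vertex there is an interval of supporting lines, and the union of the boxes has area $\gtrsim\delta^{1/\mathsf h}|\log\delta|$.

Thus $\delta^{1/\mathsf h}|\log\delta|^\nu\lesssim\delta^\kappa$, and $\kappa\le1$. Small $x$ can be absorbed in $\psi$. For the other $x$, the gradient of the phase is bounded below once $\epsilon$ and $r$ are small, and integration by parts gives $O(\lambda^{-1})$. ∎

**Proposition 7.** *There is $\epsilon_0>0$ with the following property. Let $\psi$ be a perturbation with $\epsilon=\|\psi\|\le\epsilon_0$. Let $b$ be supported in the annulus, with $\|b\|_K\le1$. For $\lambda>0$ and $x\in\mathbb R^n$ put*
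$$I=\int e^{i\lambda(\varphi_j^+(\xi)+\psi(\xi)+x\cdot\xi)}b(\xi)\,d\xi .$$
*In cases (a) and (b), $|I|\lesssim(1+\lambda)^{-\kappa}$.*

*If $L^+$ is convex, put $\delta=(1+\lambda)^{-1}+\epsilon^{\gamma/(\gamma-2)}$, omitting the second term when $\gamma=2$. Then*
$$|I|\lesssim\delta^\kappa\quad\text{in case (c)},\tag{10}$$
$$|I|\lesssim(1+\lambda)^{-2/\gamma}\delta^{(d-2)/\gamma}\quad\text{if }n\ge4.\tag{11}$$

*Proof.* We may assume $\lambda\ge1$. Fix $\omega$ and use coordinates $\xi=\tau(\omega+y)$, $y\in\omega^\perp$. By a finite partition of unity, we may take $b$ supported in $|y|<r$, with $r=r(\omega)$ as small as we wish. Freeze $\tau\approx1$ and absorb it in $\lambda$. It remains to estimate
$$\int e^{i\lambda F(y)}b(y)\,dy,\qquad F(y)=g(y)+\psi(\omega+y)+\text{affine function},\qquad g=g_{j,\omega}.$$

*Cases (a) and (b).* In case (a), $\partial_v^kg(0)\ne0$ for some $v$ and some $2\le k\le\gamma_0$. For small $r$ and $\epsilon_0$ we have $|\partial_v^kF|\gtrsim1$ on $|y|\le r$. Van der Corput's lemma [St, Ch. VIII], on lines parallel to $v$, gives $O(\lambda^{-1/k})$. Case (b) is Lemma 6.

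*The convex case.* By complex conjugation we may take $g$ convex. Write
$$g^{y_0}(y)=g(y)-g(y_0)-\nabla g(y_0)\cdot(y-y_0).$$
For small $r$, Lemma 5 applies uniformly to $G(\rho)=g^{y_0}(y_0+\rho v)$ for $|y_0|\le2r$, $|v|=1$ and $\rho\le4r$. Choose $y_0$ to minimise the *perturbed* phase $F$ on $|y|\le2r$.

Suppose first that $|y_0|=2r$. For $|y|\le r$,
$$0\ge F(y_0)-F(y)\ge\nabla F(y)\cdot(y_0-y)+cr^\gamma-C\epsilon .$$
So $|\nabla F|\gtrsim1$ on the support of $b$, if $\epsilon_0$ is small. Derivatives of $F$ of order at least two are bounded. The integral is therefore $O(\lambda^{-K})$, which suffices for (10) and (11).

Otherwise $\nabla F(y_0)=0$. Use polar coordinates $y=y_0+\rho v$, and put $\mathcal D=\rho\partial_\rho$. Then
$$f(\rho):=F(y_0+\rho v)-F(y_0)=G(\rho)+H(\rho),$$
where $H$ is the contribution of $\psi$ minus its first order Taylor polynomial. Hence, for each $k$,
$$|\mathcal D^kH|\lesssim\epsilon\rho^2\lesssim\epsilon G^{2/\gamma}.$$
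On the set $G\ge C_1\delta$, the right side is a small multiple of $G$, provided $C_1$ is large and $\epsilon_0$ is small. On this set Lemma 5 gives
$$\mathcal Df\ge G/2,\qquad|\mathcal D^k(1/\mathcal Df)|\lesssim1/G .$$
Let $\beta(\rho)$ be supported in this set, with $|\mathcal D^k\beta|\lesssim1$ for $k\le K$. Integrating by parts $K$ times against $d\rho/\rho$ yields
$$\Big|\int e^{i\lambda f}\,b\,\beta\,\rho^{d-1}d\rho\Big|\lesssim\int_{\operatorname{supp}(b\beta)}(\lambda G)^{-K}\rho^{d-1}d\rho.\tag{12}$$
Fix a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

*Proof of (10).* Apply (12) with $\beta=1-\zeta(G/(C_1\delta))$, and estimate the remaining part trivially. This bounds the integral by
$$C\int_{|y|\le r}\big(1+g^{y_0}(y)/\delta\big)^{-K}dy .$$
Let $\omega_0$ be the direction of $\omega+y_0$. By Euler's identity,
$$g^{y_0}(y)=\varphi_j^+(\omega+y)-\nabla\varphi_j^+(\omega_0)\cdot(\omega+y).$$
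Radial projection onto $\omega_0+\omega_0^\perp$ therefore gives $|\{|y|\le r:g^{y_0}\le\sigma\}|\lesssim\mu(2\sigma)\lesssim\sigma^\kappa$. The integral is at most $C\sum_{i\ge0}2^{-iK}(2^i\delta)^\kappa\lesssim\delta^\kappa$.

*Proof of (11).* Put $\rho_0=C_2\delta^{1/\gamma}$, with $C_2$ so large that $G\ge C_1\delta$ for $\rho\ge\rho_0$. Apply (12) with $\beta=1-\zeta(\rho/\rho_0)$. Since $\lambda\rho_0^\gamma\gtrsim1$, this part is
$$\lesssim\rho_0^d(\lambda\rho_0^\gamma)^{-K}\lesssim\rho_0^{d-2}\lambda^{-2/\gamma}.$$

For the remaining part write $y=(y',y'')\in\mathbb R^2\times\mathbb R^{d-2}$. By (9), Lemma 6 applies to $g(y',0)$ with exponent $2/\gamma$. For small $r$ and $\epsilon_0$, each $F(\cdot,y'')$ differs from $g(\cdot,0)$ by an affine function and a small analytic function.

By Fourier inversion, $\zeta(|y-y_0|/\rho_0)$ is a superposition of characters with total mass independent of $\rho_0$ and $y_0$. Lemma 6 is uniform in the linear term, so each $y'$-integral is $O(\lambda^{-2/\gamma})$. It vanishes unless $|y''-y_0''|\le2\rho_0$. Integration in $y''$ proves (11). ∎

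## 4. Proofs of the upper bounds

### Proof of Theorem 1

Since $|I|\lesssim1$ for every $\psi$, Proposition 7 gives
$$|I|\lesssim(1+\lambda)^{-\kappa}+\|\psi\|^\beta$$
with no smallness assumption on $\psi$. In case (c) with $\gamma>2$, we take $\beta=\kappa\gamma/(\gamma-2)$. In the other cases $\beta>\kappa$ is arbitrary.

In all cases we can arrange that
$$(A(t)/t)^\beta\lesssim t^{-\kappa}\qquad(t\ge1).$$
In the first case this is (D). In the others, (T) gives $A(t)/t\lesssim t^{-\min(\theta\kappa,1/2)}$, and we take $\beta$ large.

Consider the multiplier $e^{i\Phi_\pi}b_\pi\,\chi(\xi/R)$. Its $L^2$ operator norm is $O(\|b_\pi\|_K)$. By (8) and scaling, its kernel is $R^n$ times an integral of the form $I$ with $\lambda=Rt$. By the Riesz–Thorin theorem, its $L^p\to L^q$ norm is at most
$$C\|b_\pi\|_K\,R^{n\theta}\big[(1+Rt)^{-\theta\kappa}+(A(t)/t)^{\theta\beta}+(s_k/t)^{\theta\beta}\big].$$
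Sum over paths with (7). By Fubini's theorem and (T),
$$\int_0^t(s/t)^{\theta\beta}|a'(s)|\,ds\le\theta\beta\,t^{-\theta\beta}\int_0^ts^{\theta\beta-1}V(s)\,ds\lesssim t^{-\theta\kappa},\tag{13}$$
because $\beta>\kappa$. For $t\le1$ the bracket above is bounded. Thus
$$\mathcal N(t,R)\lesssim R^{n\theta}\big[(1+Rt)^{-\theta\kappa}+(1+t)^{-\theta\kappa}\big].$$
Since $1+Rt\ge\min(1,R)(1+t)$, this proves (3).

The Sobolev estimate follows by applying (3) to the dyadic pieces of the solution $|D|^lD_x^\alpha u$ and using the embeddings in §1.1. ∎

### Proof of Theorem 2

Since $E$ is bounded, interpolation reduces the proof to bounding the kernel of $E(t,\xi)\chi(\xi/R)$.

We have $A(t)/t\to0$. By (8), there are $\epsilon_1>0$ and $t_0\ge1$ such that $\|\psi_\pi\|\le\epsilon_0$ whenever $t\ge t_0$ and $s_k\le\epsilon_1t$. Call these paths *early* and the others *late*. If $a$ stays in a small neighbourhood of $a^+$, then $\Omega$, $\epsilon_0$ and the constant in (8) depend only on $L^+$, and $t_0=1$ works.

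*Late paths.* Integration in the radial variable bounds the kernel of one term by
$$C^{k+1}R^n\prod_{i=1}^k|a'(s_i)|\int_{S^{n-1}}\big(1+R|x\cdot\omega+\Phi_\pi(\omega)|\big)^{-2}d\omega .$$
The derivative $\partial_{s_k}\Phi_\pi(\omega)$ has constant sign and modulus at least $c$. Hence the integral of $(1+R|x\cdot\omega+\Phi_\pi(\omega)|)^{-2}$ in $s_k$ is $O(\min(t,1/R))$. Sum over the other variables as in (7). The late paths contribute at most
$$CR^n(1+Rt)^{-1}\,t\sup_{s\ge\epsilon_1t}|a'(s)|.\tag{14}$$

*Part 1.* By Proposition 7 and (7), the early paths contribute $O(R^n(1+Rt)^{-\kappa})$. Since $\kappa\le1$, (14) obeys the same bound.

*Part 2.* Put $\kappa'=(d-2)/\gamma$, so that $V(t)=O(t^{-\kappa'})$. Use (11), and sum as in the proof of Theorem 1, with $\theta=1$ and with $\kappa'$ in place of $\kappa$. By (D) and (13), the early paths contribute at most
$$CR^n(1+Rt)^{-2/\gamma}\big[(1+Rt)^{-\kappa'}+t^{-\kappa'}\big]\lesssim t^{-d/\gamma}\big(R^{n-d/\gamma}+R^{n-2/\gamma}\big).$$
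The bound (14) is $O(R^n(1+Rt)^{-1}t^{-\kappa'})$, which is no larger. ∎

## 5. Proof of Theorem 3, parts 1–3

Let $\hat h\in C_c^\infty$ be real and supported in $R/2\le|\xi|\le2R$. Take $w(0,\xi)=v(\xi/R)\hat h(\xi)$, where $v$ is a fixed smooth vector function. The multipliers $W(t)^{\pm1}\chi(\xi/R)$ and $(v\chi)(\xi/R)$ have kernels that are uniformly bounded in $L^1$. So Hölder's inequality gives, for all $j$ and $x$,
$$\Big|\int e^{-ix\cdot\xi}w_j(t,\xi)\hat h(\xi)\,d\xi\Big|\le C\,\mathcal N(t,R)\,\|h\|_p^2.\tag{15}$$
The constant is uniform when the coefficients range over a compact strictly hyperbolic set.

If $\hat h$ is the image of a fixed bump function under an affine map of determinant $\Delta>0$, then
$$\int\hat h^2\approx\Delta,\qquad\|h\|_p^2\approx\Delta^{1-\theta}.\tag{16}$$

### 5.1. Part 1

This is a Knapp example. Fix $T$ so large that $\|Q(t)Q(T)^{-1}-I\|\le e^{CV(T)}-1\le1/4$ for all $t\ge T$ and all $\xi$.

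Given large $t$, choose $j,\omega$ with $\mu_{j,\omega}(1/t)\ge\mu(1/t)/2$. The cap $\mathcal C=\{|y|\le1:|g_{j,\omega}(y)|\le1/t\}$ is convex and contains $0$. By (9), it lies in $|y|\lesssim t^{-1/\gamma}$.

Let $\Phi=\int_0^t\varphi_j\,ds$ and $x=\nabla\Phi(\omega)$. For $0<\eta<1$ and $y\in\eta\mathcal C$, convexity, (4) and (D) give
$$|\Phi(\omega+y)-x\cdot(\omega+y)|\le t|g_{j,\omega}(y)|+CA(t)|y|^2\le\eta+C\eta^2 .$$
For a small fixed $\eta$, we therefore have $|\Phi(\xi)-x\cdot\xi|\le1/4$ on the convex set
$$\Gamma=\{\tau(\omega+y):1\le\tau\le3/2,\ y\in\eta\mathcal C\},\qquad|\Gamma|\approx\mu(1/t).$$
By John's theorem, $\Gamma$ contains an ellipsoid of comparable volume. Let $\hat h$ be a bump adapted to it, and take $v=Q(T)^{-1}e_j$. Then $|e^{-ix\cdot\xi}w_j(t)-\hat h|\le|\hat h|/2$. Now (15) and (16) give $\mathcal N(t,1)\gtrsim\mu(1/t)^\theta$. ∎

### 5.2. Scattering by pulses

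In the rest of this section, $\varphi_j$ and $\Lambda$ refer to $L^+$. By analyticity, there is a unit vector $\xi_0$ at which no root vanishes. A short pulse in the wave speed creates a wave that later refocuses. For the wave equation this is the "instantaneous time mirror" of [Ba].

Let $z\in C^\infty[0,\infty)$ satisfy $|z|\le1$, $\int|z|\le1$ and $z'\in L^1$. Put $t(s)=\int_0^se^{-z}$, so that $|t(s)-s|\le3$. Define
$$L(t(s),\tau,\xi)=L^+(\tau,e^{z(s)}\xi).$$
This equation has limit $L^+$ and bounded $A$, and $|a'(t)|\,dt\lesssim|z'(s)|\,ds$. We regard $w$ as a function of $s$. By (5),
$$\partial_sw=(i\Lambda+z'(s)B^0)w,\qquad B^0_{jk}=-\varphi_k\ell_j'(\varphi_k).$$
All off-diagonal entries of $B^0(\xi_0)$ are nonzero.

For $z\in C_c^\infty(\mathbb R)$, let $S[z](\xi)$ be the value at $+\infty$ of the solution of
$$Q'=z'e^{-is\Lambda}B^0e^{is\Lambda}Q,\qquad Q(-\infty)=I.$$
For successive pulses these matrices multiply. The matrix $S[\eta z](\xi)$ is smooth in $(\eta,\xi)$, and
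$$S[\eta z]_{jk}=\delta_{jk}+\eta B^0_{jk}\,\widehat{z'}(\varphi_j-\varphi_k)+O(\eta^2).\tag{17}$$
A change of variables gives
$$S[z(R(\cdot-T))](R\xi)=e^{-iRT\Lambda(\xi)}S[z](\xi)e^{iRT\Lambda(\xi)}.\tag{18}$$
For fixed $z\in C_c^\infty(0,\infty)$, Lemma 4 and $\int z'=0$ give $S[z](\xi)=I+O(|\xi|^{-1})$.

### 5.3. Part 2

The sum $\varphi_1+\dots+\varphi_m$ is linear in $\xi$. So a wave that spends equal time on each root refocuses exactly. We produce such a wave with $m-1$ pulses.

*Choice of pulses.* Let $\tau_k=\varphi_{k+1}(\xi_0)-\varphi_k(\xi_0)>0$. Choose real $z_k\in C_c^\infty(-1,1)$ such that $\widehat{z_k'}$ is nonzero at $\pm\tau_k$ and vanishes at every other number $\varphi_i(\xi_0)-\varphi_j(\xi_0)$. To do so, apply $\prod(\partial_s^2+\tau^2)$ to a narrow positive bump, where $\tau$ runs over the positive differences other than $\tau_k$.

For $J=(j_1,\dots,j_m)$ with $j_1=1$ and $j_m=m$, and for $\eta\in\mathbb R^{m-1}$, put
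$$\alpha_J(\eta,\xi)=\prod_{k=1}^{m-1}S[\eta_kz_k]_{j_{k+1}j_k}(\xi),\qquad\Delta_J=\sum_{k=1}^m(\varphi_{j_k}-\varphi_k),\qquad\alpha=\sum_{\Delta_J(\xi_0)=0}\alpha_J .$$
By (17), $\partial_{\eta_1}\cdots\partial_{\eta_{m-1}}\alpha_J(0,\xi_0)\ne0$ exactly when $(\varphi_{j_{k+1}}-\varphi_{j_k})(\xi_0)=\pm\tau_k$ for all $k$. These differences add up to $\sum\tau_k$. So all signs must be positive, and $J=(1,\dots,m)$. For this $J$ we have $\Delta_J=0$. Hence there are arbitrarily small $\eta$ with $\alpha(\eta,\xi_0)\ne0$.

*Induction.* Start with $z^{(0)}=0$. Given the compactly supported function $z^{(i-1)}$, make the following choices in order.

- Choose $T\ge i+1$ such that $T-1$ exceeds all times used earlier.
- Choose $\eta$ with $\alpha(\eta,\xi_0)\ne0$ and $\sum_k|\eta_k|\|z_k'\|_1\le2^{-i}e^{-mT}$.
- Choose a bump $\hat h$ so close to $\xi_0$ that $\int\alpha\hat h^2\ne0$, and that $\Delta_J\ne0$ on its support whenever $\Delta_J(\xi_0)\ne0$.

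For $R\ge1$ set
$$z^{(i)}(s)=z^{(i-1)}(s)+\sum_{k=1}^{m-1}\eta_kz_k(R(s-kT)).$$
Take $w(0,\xi)=e_1\hat h(\xi/R)$. By (18), as $R\to\infty$,
$$w(mT,R\xi)=e^{iRT\Lambda}S[\eta_{m-1}z_{m-1}]e^{iRT\Lambda}\cdots S[\eta_1z_1]e^{iRT\Lambda}\big(I+O(R^{-1})\big)e_1\hat h(\xi).$$
The factor $I+O(R^{-1})$ is $S[z^{(i-1)}](R\xi)$. Define $x$ by $x\cdot\xi=T\sum_k\varphi_k(\xi)$. Then
$$R^{-n}\int e^{-ix\cdot\xi}w_m(mT,\xi)\hat h(\xi/R)\,d\xi=\sum_J\int e^{iRT\Delta_J}\alpha_J\hat h^2\,d\xi+o(1).\tag{19}$$

If $\Delta_J(\xi_0)\ne0$, the corresponding integral tends to $0$, because $\xi\cdot\nabla\Delta_J=\Delta_J\ne0$ on the support.

It remains to control the $J$ with $\Delta_J(\xi_0)=0$. There are finitely many $J$ and each $\Delta_J$ is analytic. So we may, and do, choose $\xi_0$ at the outset outside the zero set of every $\Delta_J\not\equiv0$. Then $\Delta_J(\xi_0)=0$ implies $\Delta_J\equiv0$, and (19) tends to $\int\alpha\hat h^2\ne0$.

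By (15) and (16), $\mathcal N(t(mT),R)\ge c_iR^{n\theta}$ for large $R$, with $c_i>0$ independent of $R$. Fix $R=R_i\ge i$ so large that $c_i\ge1/\log R_i$, and put $t_i=t(mT)$. Later pulses do not affect the solution up to this time.

The limit $z=\lim z^{(i)}$ is smooth and satisfies $\int e^s|z'|\le1$. Hence $|z|\le1$, $\int|z|\le1$ and $e^ta'\in L^1$.

*Low frequencies.* For any equation, $E(t,\xi)=I+O(t|\xi|)$ when $t|\xi|\le1$. Testing a diagonal entry against a bump at frequency $R=c/t$, and using (16), gives $\mathcal N(t,R)\gtrsim R^{n\theta}$. ∎

### 5.4. Part 3

Choose real $z_0\in C_c^\infty(-1,1)$ and a bump $\hat h$ near $\xi_0$ such that
$$c_*=\int B^0_{m1}\,\widehat{z_0'}(\varphi_m-\varphi_1)\,\hat h^2\,d\xi\ne0 .$$
Let
$$z(s)=\sum_i\eta_iz_0(s-T_i),\qquad\eta_i=\varepsilon\varrho(T_i+4).$$
Here $\varepsilon$ is small, $T_1\ge7$, $T_{i+1}>2T_i+2$, and $\eta_{i+1}\le\eta_i/2$. Then
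$$V(t)\le C\sum_{T_i+4\ge t}\eta_i\le\varrho(t).$$

Let $z^{(i-1)}$ be the sum of the first $i-1$ pulses. By Gronwall's inequality, $S[z^{(i-1)}]=I+O(\varepsilon)$. Take $w(0)=e_1\hat h$, and define $x$ by $x\cdot\xi=T_i(\varphi_1+\varphi_m)(\xi)$. Then
$$\int e^{-ix\cdot\xi}w_m(2T_i)\hat h\,d\xi=\sum_j\int e^{iT_i(\varphi_j-\varphi_1)}S[\eta_iz_0]_{mj}\,S[z^{(i-1)}]_{j1}\,\hat h^2\,d\xi .$$
By (17), the term $j=1$ equals $\eta_i(c_*+O(\varepsilon))$. By radial integration by parts, the other terms are at most $C_iT_i^{-N-1}$, with $C_i$ independent of $T_i$.

Choose the $T_i$ successively so large that these terms sum to at most $|c_*|\eta_i/4$. Since $t(2T_i)\ge T_i+4$, (15) gives
$$\mathcal N(t(2T_i),1)\gtrsim\eta_i\ge\varepsilon\varrho(t(2T_i)).\qquad∎$$

## 6. Flat convex examples and Theorem 3, parts 4–5

### 6.1. The operators

Let $\gamma=2M\ge4$. Write $\xi=(\xi',\xi_n)$, $X=|\xi'|^2$ and $Y=\xi_n^2$. For $\eta>0$ and parameters $b\in\mathbb R^{M-1}$, put
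$$P_b(Z)=(Z-Y)\prod_{k=1}^{M-1}\big(Y+k(X+Y)-Z\big)-\eta X^M-\sum_{k=1}^{M-1}b_kX^kY^{M-k}.$$
Let $L_b(\tau,\xi)=(-1)^{M-1}P_b(\tau^2)$. This symbol is monic in $\tau$ and homogeneous of degree $m=\gamma$.

For $\eta=0$ and $b=0$, the roots of $P_b$ are $Y+k(X+Y)$, $0\le k<M$. They are simple on the segment $X+Y=1$, $X,Y\ge0$. So for small $\eta$ and $b$, the roots $Z_0<\dots<Z_{M-1}$ are real, analytic and homogeneous of degree one in $(X,Y)$. Moreover,
$$Z_0=Y+H\cdot\Big(\eta X^M+\sum_kb_kX^kY^{M-k}\Big),\qquad H=\prod_{k=1}^{M-1}\big(Y+k(X+Y)-Z_0\big)^{-1}>0.\tag{20}$$
For $b=0$ we have $Z_0>0$ on the segment. Hence $L_b$ is strictly hyperbolic, with roots $\pm\sqrt{Z_k}$, whenever $b$ is small in terms of $\eta$.

**Lemma 8.** *For small $\eta>0$, the operator $L^+=L_0$ is convex with index $\gamma$.*

*Proof.* For $k\ge1$, $Z_k$ is $C^2$-close on the unit sphere to a positive definite quadratic form in $\xi$. It is homogeneous of degree two in $\xi$, so it is convex.

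Parametrise the segment by $X$. As $\eta\to0$, $H\to1/(M-1)!$ in $C^2$. So for small $\eta$,
$$(X^MH)''=X^{M-2}\big(M(M-1)H+2MXH'+X^2H''\big)\ge0 .$$
By homogeneity, $Z_0$ is convex on the quadrant $X,Y\ge0$. Also $\partial_YZ_0=1+O(\eta)\ge1/2$. The derivative $\partial_XZ_0$ vanishes at $X=0$, so it is nonnegative by convexity. Thus $Z_0$ is convex in $\xi$.

Each $\sqrt{Z_k}$ is therefore the gauge of a convex set, and is convex.

For $v\ne0$, the polynomial $s\mapsto L_0(1,\xi+sv)$ has degree $\gamma$, because $L_0(0,v)\ne0$. So all contact orders are at most $\gamma$. By (20), this value is attained at $\xi=e_n$. ∎

**An example with a better rate.** The same proof works with $X=\xi_1^2$ and $Y=\xi_2^2+\dots+\xi_n^2$. It shows that $Z_0-Y/2$ is convex in $\xi$. Consequently the Hessian of every root has rank at least $n-2$.

Each $\delta$-cap then has sections of diameter $O(\delta^{1/2})$ parallel to some $(n-2)$-dimensional subspace. By (9), its total diameter is $O(\delta^{1/\gamma})$. Hence (c) holds with $\kappa=(n-2)/2+1/\gamma$, as stated in §1.3.

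We return to $X=|\xi'|^2$ and fix $\eta$. Let $\varphi=\sqrt{Z_0}$, and let $j$ be its index among the roots. At $\xi=(y,1)$, where $X=|y|^2$, (20) gives
$$\varphi=1+\tilde H(X,b)\Big(\eta X^M+\sum_kb_kX^k\Big),\qquad\tilde H(0,b)=c_0:=\frac1{2(M-1)!},\tag{21}$$
with $\tilde H$ analytic.

### 6.2. Part 4

Take $b_1(t)=-c(1+t)^{-\sigma}$ with $c>0$ small, and let the other $b_k$ vanish. Choose $\sigma\in(\theta d/\gamma,\,1-2/\gamma)$ close to the right endpoint. Then (T) holds, and $A(t)\lesssim t^{1-\sigma}\le t^{2/\gamma+\varepsilon}$ for $t\ge1$.

Define $r$ and $N$ by
$$r^{\gamma-2}=\frac1t\int_0^t|b_1|\approx t^{-\sigma},\qquad N=tr^\gamma\approx t^{1-\sigma\gamma/(\gamma-2)} .$$
As $t\to\infty$, we have $r\to0$ and $N\to\infty$. If $\sigma$ is close enough to $1-2/\gamma$, also $r^2N^{1/2}\to0$.

By (21), at $\xi=(y,1)$ with $|y|=r\rho$,
$$\int_0^t\varphi\,ds=t+Nf_t(\rho),\qquad f_t(\rho)=c_0(\eta\rho^\gamma-\rho^2)+O(r^2)\ \text{ in }C^\infty_{\rm loc}.$$
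So $f_t$ has a nondegenerate minimum at a point $\rho_t\to\rho_*>0$.

For $|\xi|\approx1$, the time derivative of the symbol is $O(|b_1'||\xi'|^2)$. By (5) the same bound holds for $B$. Hence $Q(t,\xi)=I+O(|\xi'|^2)$.

In (15) take $v=e_j$, $x=(t+Nf_t(\rho_t))e_n$, and
$$\hat h(\xi)=\chi_1(\xi_n)\,\chi_2\big(|\xi'|/(r\xi_n)\big),$$
where $\chi_1$ and $\chi_2$ are narrow bumps at $1$ and $\rho_*$. The integral in (15) is a constant multiple of
$$r^d\Big(\iint e^{iN\tau(f_t(\rho)-f_t(\rho_t))}\chi_1(\tau)^2\chi_2(\rho)^2\tau^d\rho^{d-1}\,d\rho\,d\tau+O(r^2)\Big).$$
By stationary phase in $\rho$, the double integral is $(c'+o(1))e^{i\pi/4}N^{-1/2}$ with $c'>0$. By (16), $\|h\|_p^2\approx r^{d(1-\theta)}$. Therefore
$$\mathcal N(t,1)\gtrsim r^{\theta d}N^{-1/2}=t^{-\theta d/\gamma}N^{\theta d/\gamma-1/2}.$$
The last factor tends to infinity, because $\theta d>\gamma/2$. ∎

### 6.3. Part 5

Fix $t\ge1$ and $\chi_0\in C_c^\infty(0,1)$ with $\int\chi_0=1$. At time $s$ use the operator $L_{\chi_0(s)b}$. At $\xi=(y,1)$ write $\int_0^t\varphi\,ds=t+\vartheta(X,b)$. By (21),
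$$\vartheta(X,0)=tc_0\eta X^M+O(X^{M+1}),\qquad\partial_{b_k}\vartheta(X,0)=c_0X^k+O(X^{k+1}).$$
The map $(X,b)\mapsto(\partial_X^i\vartheta)_{i=1}^{M-1}$ vanishes at the origin. Its Jacobian in $b$ there is triangular and invertible.

By the implicit function theorem, for each small $X_0>0$ there is $b$ such that $\vartheta(X,b)-\vartheta(X_0,b)$ vanishes to order exactly $M$ at $X_0$. Moreover $b\to0$ as $X_0\to0$.

Apply (15) with $v=e_j$, $x=(t+\vartheta(X_0,b))e_n$, and
$$\hat h(\xi)=\chi_1(\xi_n/R)\,\chi_2(|\xi'|/\xi_n),$$
where $\chi_2$ is now a narrow bump at $\sqrt{X_0}$. By Lemma 4, $Q_{jj}(t,\xi)$ equals a smooth positive function of degree zero, up to $O(R^{-1})$.

After rescaling $\xi$ by $R$, the phase has a single critical point in the variable $|y|$, where it vanishes to order $M$. The one-dimensional asymptotic formula [St, Ch. VIII] applies. Its leading coefficient is a positive multiple of $\int_{\mathbb R}e^{i\rho^M}d\rho\ne0$, for every value of the other variables where the amplitude is nonzero.

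So the integral in (15) has modulus $\approx R^{n-1/M}$. Since $\|h\|_p^2\approx R^{n(1-\theta)}$, we obtain $\mathcal N(t,R)\gtrsim R^{n\theta-2/\gamma}$. ∎
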